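\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tcpl}{t_{\mathrm{cpl}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Coupling and mixing times of incompressible flows]{Sharp bounds on the coupling time and mixing time of incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J60; Secondary 35B40, 76R05}
\keywords{Enhanced dissipation, mixing time, co-adapted coupling}

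\begin{abstract}
We determine how quickly two diffusing tracers in an incompressible flow can be coupled.
On the two dimensional torus we construct one Markovian coupling rule that succeeds in expected time $O(1/\kappa)$ for every incompressible flow, where $\kappa$ is the diffusivity.
From a uniform start its coupling time is exactly exponential, with a rate that does not depend on the flow.
In dimension $d\geq3$ no flow independent bound exists: for flows with Lipschitz constant one, the optimal co-adapted coupling time is $\kappa^{-d/2+o(1)}$ in the worst case, and this occurs for flows whose mixing time is only $\kappa^{-o(1)}$.
We also show that the logarithm in the bound of the mixing time by the dissipation time is necessary, even for smooth steady planar flows.
These results answer two questions of Iyer and Zhou.
\end{abstract}

\maketitle

\section{Introduction}

Release two particles of dye at different places in a stirred fluid.
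Each is carried by the flow and shaken by molecular noise, and eventually its position no longer reveals where it started.
Stirring can make this happen much sooner.
The effect, known as \emph{enhanced dissipation}, has been characterized spectrally~\cite{CKRZ}, quantified through mixing rates and resolvents~\cite{FI,CDE,Wei}, realized at the optimal rate by explicit Lipschitz flows~\cite{ELM}, and used to prevent blow up in nonlinear equations~\cite{IXZ}.

One way to measure this loss of memory is to \emph{couple} the particles, that is, to correlate their noises so that they meet.
Iyer and Zhou~\cite{IZ} used this method to bound the mixing time of cellular flows, and raised two questions about general incompressible flows.

The first concerns the method itself.
Energy estimates show that every incompressible flow mixes in time $O(1/\kappa)$, however strong it is.
The standard coupling estimates~\cite{LR,Eb}, in contrast, deteriorate as the Lipschitz constant of the drift grows, and for this reason the flow in~\cite{IZ} is switched off in the core of each cell.
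Iyer and Zhou conjectured that a coupling with expected time $O(1/\kappa)$ always exists.
Their second question is whether a logarithmic loss in the bound of the mixing time by the dissipation time is necessary.

We answer both questions.
For couplings that do not anticipate the noise, the conjecture is true in two dimensions and false in every higher dimension, and we find the exact power of $\kappa$ by which it fails.
The logarithm is necessary.

\section{Main Results}

Let $\T^d$ be the torus of side length $1$, with $d\geq2$.
By a \emph{flow} we mean a divergence free field $u\in L^\infty([0,\infty);W^{1,\infty}(\T^d))$.
Consider two tracers
\begin{equation}\label{e:sde}
dX_t=u(t,X_t)\,dt+\sqrt\kappa\,dB_t\,,\qquad
d\tilde X_t=u(t,\tilde X_t)\,dt+\sqrt\kappa\,d\tilde B_t\,,
\end{equation}
and let $\tau=\inf\{t\geq0 : X_t=\tilde X_t\}$.
The coupling is \emph{co-adapted} if $B$ and $\tilde B$ are standard Brownian motions in a common filtration to which both tracers are adapted.
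Such a coupling may use all of $u$, including its future, but not the future of the noise.
The couplings in~\cite{LR,Eb,IZ} are all of this kind.
Define
\[
\tcpl=\tcpl(u,\kappa)=\sup_{x,\tilde x\in\T^d}\ \inf\ \E^{(x,\tilde x)}\tau\,,
\]
where the infimum is over co-adapted couplings.
(If anticipation is allowed, the conjecture follows at once from the mixing time bound in~\cite[Section~5]{IZ}, by coupling the transition probabilities maximally.)

Given a field $R$ of symmetric matrices, smooth on $\T^d\setminus\{0\}$ and with $\|R\|\leq1/2$, the \emph{$R$-coupling} is defined by
\begin{equation}\label{e:Rcoupling}
d\tilde B_t=R(Z_t)\,dB_t+\bigl(I-R(Z_t)^2\bigr)^{1/2}\,dB'_t\,,\qquad Z=X-\tilde X\,,
\end{equation}
for $t<\tau$, and by $d\tilde B=dB$ afterwards.
Here $B'$ is an independent Brownian motion.
The coefficients are bounded, and locally Lipschitz off the diagonal, so the coupling is well defined.
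By L\'evy's criterion it is co-adapted.

\begin{theorem}\label{t:plane}
There are a field $R$ on $\T^2\setminus\{0\}$ as above, and constants $\lambda,C>0$, such that for every $\kappa>0$ and every flow on $\T^2$ the $R$-coupling has the following properties.
\begin{enumerate}
\item If $X_0$ and $\tilde X_0$ are independent and uniform, then for all $t\geq0$ and all Borel sets $S\subseteq\T^2\times\T^2$,
\begin{equation}\label{e:exact}
\P\bigl(\tau>t,\ (X_t,\tilde X_t)\in S\bigr)=e^{-\lambda\kappa t}\,|S|\,.
\end{equation}
\item For all starting points, $\P^{(x,\tilde x)}(\tau>t)\leq Ce^{-\lambda\kappa t/2}$.
In particular $\tcpl\leq 2C/(\lambda\kappa)$.
\end{enumerate}
\end{theorem}

Neither the rule~\eqref{e:Rcoupling} nor the right hand side of~\eqref{e:exact} involves $u$.
After rescaling, the theorem provides the coupling on one period cell required in~\cite[Section~5]{IZ} for every flow, with no cutoff.

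In higher dimensions the flow does matter.
By a change of time we may normalize $\|\nabla u\|_{L^\infty}\leq1$.

\begin{theorem}\label{t:main}
For each $d\geq2$ there is a constant $C$ with the following properties.
\begin{enumerate}
\item If $\kappa\leq1$ and $\|\nabla u\|_{L^\infty}\leq1$, then $\tcpl\leq C\kappa^{-d/2}$.
\item For every sufficiently small $\kappa$ there is a time periodic flow with $\|\nabla u\|_{L^\infty}\leq1$ such that
\[
\tmix\leq e^{C|\ln\kappa|^{2/3}}
\qquad\text{and}\qquad
\tcpl\geq\kappa^{-d/2}\,e^{-C|\ln\kappa|^{2/3}}\,.
\]
\end{enumerate}
\end{theorem}

The mixing time $\tmix$ is recalled in Section~\ref{s:mixing}.
The product $\kappa\,\tcpl$ is unchanged by a linear change of time, so the two theorems give a dichotomy.

\begin{corollary}
Let $d\geq2$ and $\kappa>0$.
The supremum of $\tcpl(u,\kappa)$ over all flows on $\T^d$ is finite if and only if $d=2$.
\end{corollary}

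Thus when $d\geq3$, stirring can accelerate mixing enormously while making every co-adapted coupling far slower than in a fluid at rest.
When $d=2$ stirring cannot do such harm, but couplings may still miss nearly all of the enhancement.

Gaps between coupling and mixing are known in other settings.
They were found for the Jerrum--Sinclair chain by Kumar and Ramesh~\cite{KR}, for reflected Brownian motion by Burdzy and Kendall~\cite{BuK}, and recently for kinetic Langevin diffusions~\cite{BCS}.
Banerjee and Kendall~\cite{BaK} showed that elliptic diffusions rarely admit Markovian couplings that are exactly maximal.
In Theorem~\ref{t:main} the dimension is fixed, the noise is additive and nondegenerate, and the exponent is sharp.

\subsection{The mixing time}\label{s:mixing}

The density of $X$ solves the advection diffusion equation
\begin{equation}\label{e:pde}
\partial_t\phi+u\cdot\nabla\phi=\frac\kappa2\Delta\phi\,.
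\end{equation}
As in~\cite{IZ}, the \emph{dissipation time} $\tdis$ is the infimum of all $t$ such that $\|\phi(s+t)\|_{L^2}\leq\frac12\|\phi(s)\|_{L^2}$ for all $s\geq0$ and all mean zero data $\phi(s)$.
The \emph{mixing time} $\tmix$ is the infimum of all $t$ such that the transition density $p$ satisfies
\[
\sup_{x,\,s}\int_{\T^d}|p(x,s;y,s+t)-1|\,dy<\frac12\,.
\]
It is proved in~\cite[Sections~2 and~4]{IZ} that for every flow and all sufficiently small $\kappa$,
\begin{equation}\label{e:IZ}
\tdis\leq3\tmix\leq C(d)\,\tdis\ln\Bigl(1+\frac1{\kappa\tdis}\Bigr)\,.
\end{equation}
The second inequality cannot be improved.

\begin{theorem}\label{t:log}
There are constants $c,C>0$ such that for every $\kappa>0$ and every integer $N\geq9$, some smooth, time independent flow on $\T^2$ satisfies
\[
\tdis\leq\frac{C}{\kappa N^2}\qquad\text{and}\qquad\tmix\geq\frac{c\ln N}{\kappa N^2}\,.
\]
\end{theorem}

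Since $s\mapsto s\ln(1+1/s)$ is increasing, these flows attain the upper bound in~\eqref{e:IZ} up to a universal constant, and $\tmix/\tdis\to\infty$ as $N\to\infty$.

\subsection{The main ideas behind the proofs}

Under the $R$-coupling, the pair $(X,\tilde X)$ has generator
\begin{equation}\label{e:gen}
\cL=u(t,x)\cdot\nabla_x+u(t,y)\cdot\nabla_y+\frac\kappa2(\Delta_x+\Delta_y)+\kappa\sum_{i,j}R_{ij}(x-y)\,\partial_{x_i}\partial_{y_j}\,.
\end{equation}
The usual approach applies $\cL$ to a function of $|x-y|$, which brings in $\nabla u$.
We instead apply the formal adjoint to the constant function.
By incompressibility,
\begin{equation}\label{e:adjoint}
\cL^*1=-\kappa\,(\dv\dv R)(x-y)\,,
\end{equation}
and the flow has disappeared.
We therefore look for a bounded field with $\dv\dv R=\lambda(1-\delta_0)$.
One exists in the plane, because $\dv\dv(z\otimes z/|z|^2)=2\pi\delta_0$.
This is the identity behind H\'elein's calibration proof of the isoperimetric inequality~\cite{He}.
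For $d\geq3$, scaling shows that no bounded field will do.

For the lower bound, note that a co-adapted coupling can only correlate noise that the two particles receive at the same time.
We divide the torus into small boxes and stir them at different times.
While a box is stirred, Taylor dispersion amplifies the noise of a particle inside it.
Particles in boxes stirred at different times thus receive essentially independent kicks, whatever the coupling does.
Alternating this with a hyperbolic map spreads the pair over $\T^d\times\T^d$.
The particles must then come within distance $\kappa^{1/2-o(1)}$ by chance, and this takes time $\kappa^{-d/2+o(1)}$.

Two limitations should be noted.
The flows in Theorem~\ref{t:main}(2) depend on $\kappa$ and on time, and we do not know whether steady flows on $\T^3$ can be as slow to couple.
Also, the two bounds in that theorem differ by a subpolynomial factor.

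\subsection*{Plan of this paper}
Section~\ref{s:upper} proves Theorem~\ref{t:plane} and Theorem~\ref{t:main}(1), assuming two lemmas about the pair process killed near the diagonal.
Section~\ref{s:log} proves Theorem~\ref{t:log}.
The two lemmas are proved in Section~\ref{s:killed}, and Theorem~\ref{t:main}(2) in Section~\ref{s:lower}.
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

\section{Proof of the Upper Bounds (Theorems~\ref{t:plane} and~\ref{t:main}(1))}\label{s:upper}

For $0<\delta<1/8$ let $D_\delta=\{(x,y)\in\T^d\times\T^d : |x-y|>\delta\}$, and let $\tau_\delta$ be the exit time of $(X,\tilde X)$ from $D_\delta$.
Then $\tau_\delta$ increases to $\tau$ as $\delta\to0$.
Let $\mu_\delta\geq0$ be the principal Dirichlet eigenvalue of $-\Delta$ on $D_\delta$.
The next two lemmas concern the $R$-coupling, for a field $R$ such that
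\begin{equation}\label{e:divdiv}
\dv\dv R=\lambda\quad\text{on }\T^d\setminus\{0\}\,,\qquad\text{for some constant }\lambda\geq0\,.
\end{equation}

\begin{lemma}[Tail bound]\label{l:tail}
Assume~\eqref{e:divdiv}.
For every flow, every $(x,\tilde x)\in D_\delta$ and every $t\geq1/\kappa$,
\[
\P^{(x,\tilde x)}(\tau_\delta>t)\leq C\exp\Bigl(-\Bigl(\frac\lambda2+\frac{\mu_\delta}4\Bigr)(\kappa t-1)\Bigr)\,.
\]
\end{lemma}

\begin{lemma}[Exact law]\label{l:exact}
Let $d=2$ and assume~\eqref{e:divdiv}.
Suppose that near $0$ we have $R(z)=\alpha\,(g(z)I-z\otimes z/|z|^2)$, where $\alpha>0$ and $g$ is smooth.
Then~\eqref{e:exact} holds for every flow.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Write $r=|z|$ and $e=z/r$.
Let $\chi(r)$ be smooth, equal to $1$ for $r\leq1/8$ and to $0$ for $r\geq1/4$.
Away from the origin,
\[
\dv(\chi\,e\otimes e)=\Bigl(\chi'+\frac\chi r\Bigr)e\,,\qquad
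\dv\dv(\chi\,e\otimes e)=\frac{(r\chi)''}{r}=:f\,.
\]
The function $f$ is smooth and supported in an annulus, and $\int_{\T^2}f=-2\pi$.
Hence $\Delta g=f+2\pi$ has a smooth solution on $\T^2$.
Set
\[
R=\alpha\,(gI-\chi\,e\otimes e)\,,
\]
with $\alpha>0$ so small that $\|R\|\leq1/2$.
Then~\eqref{e:divdiv} holds with $\lambda=2\pi\alpha$.
The first assertion is Lemma~\ref{l:exact}.
The second follows from Lemma~\ref{l:tail} on discarding $\mu_\delta$ and sending $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
By Theorem~\ref{t:plane} we may assume $d\geq3$.
Put $\delta=\sqrt\kappa/10$.
We alternate two steps until the particles meet.

\step{Step 1: Independent motion.}
Use $R=0$ until $|Z|\leq\delta$.
Suppose $f\in H^1(\T^d)$ has mean $\bar f$ and vanishes on a ball of radius $\delta$.
The Sobolev inequality gives
\[
|\bar f|\,\delta^{(d-2)/2}\leq C\|f-\bar f\|_{L^{2d/(d-2)}}\leq C\|\nabla f\|_{L^2}\,,
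\]
and so $\|f\|_{L^2}^2\leq C\delta^{2-d}\|\nabla f\|_{L^2}^2$.
Applying this in $x$ for each fixed $y$ shows $\mu_\delta\geq c\delta^{d-2}$.
By Lemma~\ref{l:tail}, the expected duration of this step is at most $C\delta^{2-d}/\kappa\leq C\kappa^{-d/2}$, from any starting time and position.

\step{Step 2: Reflection.}
Use the coupling $d\tilde B=(I-2e\otimes e)\,dB$ of~\cite{LR}, where $e=Z/|Z|$.
Stop when $|Z|\in\{0,4\delta\}$, or after time $\delta^2/\kappa=1/100$.
During this step
\[
d|Z|=2\sqrt\kappa\,d\beta+e\cdot\bigl(u(t,X)-u(t,\tilde X)\bigr)\,dt
\]
for a standard Brownian motion $\beta$, and the drift contributes at most $4\delta/100\leq\delta$.
With a universal positive probability, the increment of $2\sqrt\kappa\,\beta$ reaches $-2\delta$ within the allotted time and before reaching $\delta$.
On this event $|Z|$ does not exceed $3\delta$ before it reaches $0$.

The number of attempts is dominated by a geometric random variable, and each attempt has conditional expected duration at most $C\kappa^{-d/2}$.
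\end{proof}

\section{Sharpness of the Logarithm (Theorem~\ref{t:log})}\label{s:log}

We use a flow whose stream lines get longer in proportion to their distance from one short stream line.
When the flow is fast, the logarithm of this distance behaves like a Brownian motion with drift of order $N^2$.
Such a process has a spectral gap of order $N^2$, but needs time $N^{-2}\ln N$ to travel a distance $\ln N$.

We will use the following result of Wei~\cite[Theorem~1.3]{Wei}.
If $H$ is an m-accretive operator on a complex Hilbert space, then
\begin{equation}\label{e:wei}
\|e^{-tH}\|\leq e^{\pi/2-t\Psi(H)}\,,\qquad
\Psi(H)=\inf_{\omega\in\R}\ \inf_{f\in D(H),\,\|f\|=1}\|(H-i\omega)f\|\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:log}]
By a change of time we may take $\kappa=1$.

\step{Step 1: The flow.}
Let
\[
a(y)=\frac1{8\pi}\bigl(N^{-2}+\sin^2\pi y\bigr)^{1/2}\,.
\]
Then $a\geq c/N$ and $|a'|\leq1/8$.
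Since $(a^2)''$ is bounded, we also have $|a''|\leq C/a$.
Define $Y,\theta\colon\T^2\to\T^1$ by
\[
x_2=Y+a(Y)\cos(2\pi Nx_1)\,,\qquad
\theta=x_1+\frac{a'(Y)\sin(2\pi Nx_1)}{2\pi N}\,.
\]
With $j=1+a'(Y)\cos(2\pi Nx_1)\in[7/8,9/8]$ we have $dx=j\,dx_1\,dY=d\theta\,dY$.
Thus $(\theta,Y)$ is an area preserving diffeomorphism of $\T^2$, and $v=\sin(2\pi Y)\,\partial_\theta$ is a smooth divergence free field.
We take $u=Av$ with $A$ large.

Differentiating the definition of $Y$ gives
\begin{equation}\label{e:gradY}
\nabla Y=j^{-1}\bigl(2\pi Na(Y)\sin(2\pi Nx_1),\,1\bigr)\,.
\end{equation}
It follows in turn that
\begin{equation}\label{e:Ybounds}
|\nabla Y|\leq CNa(Y)\,,\qquad|\nabla j|\leq CN\,,\qquad|\nabla^2Y|\leq CN^2a(Y)\,.
\end{equation}

\step{Step 2: The dissipation time.}
Let $f=F(Y)\in H^1(\T^2)$ have mean zero.
Using~\eqref{e:gradY}, and then Hardy's inequality on each half of $(0,1)$,
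\[
\|\nabla f\|_{L^2}^2\geq cN^2\int_0^1\min(y,1-y)^2|F'|^2\,dy\geq cN^2\int_0^1|F-F(\tfrac12)|^2\,dy\,.
\]
Hence
\begin{equation}\label{e:hardy}
\|\nabla f\|_{L^2}^2\geq\mu\|f\|_{L^2}^2\,,\qquad\text{where }\mu=cN^2\,.
\end{equation}

Let $H_A=-\frac12\Delta+Av\cdot\nabla$ act on mean zero functions.
We claim that $\Psi(H_A)\geq\mu/4$ for all large $A$, and argue by compactness as in~\cite{CKRZ,Wei}.
If the claim fails, there are $A_n\to\infty$, $\omega_n\in\R$ and unit vectors $f_n$ with $\|(H_{A_n}-i\omega_n)f_n\|_{L^2}\leq\mu/4$.
Pair this with $f_n$.
The real part shows $\|\nabla f_n\|_{L^2}^2\leq\mu/2$, and the imaginary part then shows that $\omega_n/A_n$ is bounded.
Along a subsequence $\omega_n/A_n\to\omega$, and $f_n\to f$ strongly in $L^2$ and weakly in $H^1$.
The limit has mean zero and satisfies
\[
\|f\|_{L^2}=1\,,\qquad\|\nabla f\|_{L^2}^2\leq\frac\mu2\,,\qquad v\cdot\nabla f=i\omega f\,.
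\]
The $k$-th Fourier coefficient of $f$ in $\theta$ is therefore supported where $2\pi k\sin(2\pi Y)=\omega$.
For $k\neq0$ this is a null set.
So $f$ depends only on $Y$, which contradicts~\eqref{e:hardy}.
By~\eqref{e:wei}, $\tdis\leq C/N^2$ for all large $A$.

\step{Step 3: The mixing time.}
Let $W=\ln(a(Y)/a(0))\geq0$.
Then $v\cdot\nabla W=0$, and by~\eqref{e:Ybounds},
\[
|\Delta W|\leq\frac{C|\Delta Y|}{a(Y)}+\frac{C|\nabla Y|^2}{a(Y)^2}\leq CN^2\,.
\]
Start $X$ at a point where $Y=0$.
It\^o's formula gives $\E W(X_t)\leq CN^2t$, for every $A$.
The set $S=\{1/8\leq Y\leq7/8\}$ has area $3/4$, and on it $W\geq\ln(N/3)\geq\frac12\ln N$.
By Markov's inequality, $\P(X_t\in S)\leq1/4$ for $t\leq cN^{-2}\ln N$.
At all such times the density of $X_t$ is at $L^1$ distance at least $1$ from the constant $1$.
\end{proof}

\section{The Killed Pair (Proofs of Lemmas~\ref{l:tail} and~\ref{l:exact})}\label{s:killed}

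The second order coefficients of $\cL$ form the matrix
\[
\mathsf a=\frac\kappa2\begin{pmatrix}I&R\\R&I\end{pmatrix}\geq\frac\kappa4\,I\,,
\]
which is smooth on $\overline{D_\delta}$.
The remaining coefficients of $\cL$ and $\cL^*$ are bounded there.
So the forward and backward Dirichlet problems on $D_\delta$, with smooth compactly supported data, have strong solutions in every $L^p$ with $1<p<\infty$.
These have the usual probabilistic representations, and the integrations by parts below are justified.

\begin{proof}[Proof of Lemma~\ref{l:tail}]
First start the pair from a probability density in $C_c^\infty(D_\delta)$.
The density $p$ of the killed pair solves $\partial_tp=\cL^*p$, vanishes on $\partial D_\delta$, and has $\|p\|_{L^1}\leq1$.
We have $p\,\cL p=\frac12\cL(p^2)-\mathsf a\nabla p\cdot\nabla p$, and both $p^2$ and its gradient vanish on the boundary.
Thus~\eqref{e:adjoint} and~\eqref{e:divdiv} give
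\begin{equation}\label{e:energy}
\frac12\frac d{dt}\|p\|_{L^2}^2=\int p\,\cL p\leq-\frac{\lambda\kappa}2\|p\|_{L^2}^2-\frac\kappa4\|\nabla p\|_{L^2}^2\,.
\end{equation}
Extend $p$ by zero to $\T^{2d}$ and put $y=\|p\|_{L^2}^2$.
Nash's inequality~\cite{Na} states that $y^{1+1/d}\leq C(\|\nabla p\|_{L^2}^2+y)\|p\|_{L^1}^{2/d}$.
Hence $y'\leq-c\kappa y^{1+1/d}+\kappa y/2$, and so $y(1/\kappa)\leq C$ regardless of $y(0)$.
Using~\eqref{e:energy} again for $t\geq1/\kappa$,
\[
\P(\tau_\delta>t)=\int p(t)\leq\|p(t)\|_{L^2}\leq C\exp\Bigl(-\Bigl(\frac\lambda2+\frac{\mu_\delta}4\Bigr)(\kappa t-1)\Bigr)\,.
\]
Finally, $(x,\tilde x)\mapsto\P^{(x,\tilde x)}(\tau_\delta>t)$ is lower semicontinuous, because solutions depend continuously on their starting point and $D_\delta$ is open.
The bound on its averages is therefore a pointwise bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:exact}]
Fix $t>0$ and a smooth function $f\geq0$ supported away from the diagonal.
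For small $\delta$, let $V$ solve $\partial_sV+\cL V=0$ in $(0,t)\times D_\delta$, with $V(t)=f$ and $V=0$ on $\partial D_\delta$.
Then $0\leq V\leq\max f$, and for the uniform start
\[
\int V(0)=\E\bigl[f(X_t,\tilde X_t);\,\tau_\delta>t\bigr]\ \xrightarrow{\ \delta\to0\ }\ \E\bigl[f(X_t,\tilde X_t);\,\tau>t\bigr]\,.
\]
It suffices to show that this limit equals $e^{-\lambda\kappa t}\int f$.

Since $V\geq0$ vanishes on the boundary, its outward conormal derivative is nonpositive.
By~\eqref{e:adjoint},
\[
\frac d{ds}\int V=\lambda\kappa\int V-\int_{\partial D_\delta}\mathsf a\nabla V\cdot n\geq\lambda\kappa\int V\,,
\]
and so $\int V(0)\leq e^{-\lambda\kappa t}\int f$.

For the reverse inequality we test against a function that vanishes on $\partial D_\delta$.
If $\varphi$ depends only on $z=x-y$, then
\[
(\cL^*+\lambda\kappa)\varphi=-\bigl(u(s,x)-u(s,y)\bigr)\cdot\nabla\varphi+\kappa(I-R):\nabla^2\varphi-2\kappa\dv R\cdot\nabla\varphi\,.
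\]
Let $\varrho\colon\T^2\setminus\{0\}\to(0,1]$ be smooth, equal to $r=|z|$ for $r\leq1/8$, and at least $1/8$ elsewhere.
Near $0$ we have $(I-R):\nabla^2\ln r=-\alpha/r^2$ and $\dv R=\alpha(\nabla g-z/r^2)$.
Therefore
\[
(\cL^*+\lambda\kappa)\ln\varrho\geq-\|\nabla u\|_{L^\infty}+\frac{\kappa\alpha}{r^2}-\frac{2\kappa\alpha|\nabla g|}r
\]
near $0$.
It follows that $(\cL^*+\lambda\kappa)\ln\varrho\geq-K$ everywhere off the diagonal, for some $K$ that may depend on $u$ and $\kappa$ but not on $\delta$.

Now take $\varphi_\delta=1+\ln\varrho/|\ln\delta|$.
It vanishes on $\partial D_\delta$, takes values in $[0,1]$ on $D_\delta$, and tends to $1$ pointwise.
We obtain
\[
\frac d{ds}\int V\varphi_\delta=-\int V\cL^*\varphi_\delta\leq\lambda\kappa\int V\varphi_\delta+\frac{K\max f}{|\ln\delta|}\,.
\]
Hence $\int V(0)\geq e^{-\lambda\kappa t}\int f\varphi_\delta-o(1)$ as $\delta\to0$, as required.
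\end{proof}

\section{Scrambling and Stretching (Theorem~\ref{t:main}(2))}\label{s:lower}

In this section $\kappa$ is small in terms of $d$, distances are measured in the maximum norm, and coordinate indices are taken modulo $d$.
Set
\[
L=|\ln\kappa|\,,\qquad k=\lceil e^{L^{1/3}}\rceil\,,\qquad M=\lceil e^{L^{2/3}}\rceil\,,\qquad T=M^2\,,\qquad w=\sqrt{\kappa T}\,.
\]
Choose $\ell\in[wT,2wT]$ such that $1/(M\ell)$ is an integer, and put $\rho=\ell/(k+1)^d$.
Note that $k=M^{o(1)}$, $M=\kappa^{-o(1)}$ and $wT=M^3\sqrt\kappa$.
Also, $e^{-M}$ is smaller than every power of $\kappa$.
The theorem allows us to lose any factor of the form $M^C$.

\subsection{Construction of one round}

A \emph{pattern} is a translate of the grid that divides $\T^d$ into \emph{boxes} of side $M\ell$, together with a color in $\{1,\dots,M\}$ for each box.
A pattern determines a \emph{round}, which consists of scrambling followed by stretching.

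\step{Scrambling.}
For each box $Q$ take $\chi_Q\in C_c^\infty(Q)$ with $|\nabla^n\chi_Q|\leq C\ell^{-n}$ for $n\leq2$, and equal to $1$ at all points of $Q$ at distance at least $\ell$ from $\partial Q$.
There are $dM$ consecutive time slots of length $T$, one for each color and each $i\in\{1,\dots,d\}$.
During such a slot the velocity on each box $Q$ of that color is
\[
u=\partial_{i+1}\psi\,e_i-\partial_i\psi\,e_{i+1}\,,\qquad\psi=-w^2\chi_Q\cos(x_{i+1}/w)\,,
\]
in Euclidean coordinates on $Q$.
On all other boxes $u=0$.
This field is divergence free, with $|u|\leq Cw$ and $|\nabla u|\leq C$.
In the region where $\chi_Q=1$ it is the shear $w\sin(x_{i+1}/w)\,e_i$.

\step{Stretching.}
Let $h(z)=\operatorname{dist}(z,\Z)$.
For $i=1,\dots,d$ in turn, run the shear $u=h(x_{i-1})\,e_i$ for time $k$.
(For $d=2$ these are the alternating shears studied in~\cite{ELM}.)
Let $F$ be the resulting volume preserving map in the absence of noise.
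The map $F$, the flow maps at intermediate times, and their inverses are all $(k+1)^d$-Lipschitz.
\smallskip

Call a round \emph{quiet} if $\sqrt\kappa B$ and $\sqrt\kappa\tilde B$ each oscillate by at most $\rho$ during it.
A round lasts at most $2dM^3$, and $\rho^2/(2d\kappa M^3)\geq M^2$.
So, given the past, a round fails to be quiet with probability at most $e^{-M}$.

In a quiet round, scrambling keeps each particle within $C_0\ell$ of its starting point, where $C_0=C_0(d)$.
Indeed, while the particle is within $M\ell/3$ of that point it visits at most $2^d$ boxes, and each of these is stirred for time $dT$.
Its displacement is then at most $CwT+\rho\leq C_0\ell<M\ell/3$, and the claim follows by continuity.
During stretching, the particle stays within $d(k+1)^d\rho=d\ell$ of the noiseless trajectory started from its position at the end of scrambling.

Divide $\T^d$ into \emph{cells} of side $\ell$ by a fixed grid.
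When measuring distances, we identify a cell with its center.
With $C_1=\max(C_0,d)+1$, define for cells $a,b$
\[
S(a,b)=\{y\in\T^d : |y-a|\leq C_1\ell,\ |F(y)-b|\leq C_1\ell\}\,.
\]
If a quiet round takes a particle from $a$ to $b$, then the particle is in $S(a,b)$ when scrambling ends.
Write $a\to b$ if $S(a,b)\neq\emptyset$, and call a sequence $a_0\to a_1\to\cdots$ a \emph{path}.
Let $S^+(a,b)$ be the same set with $C_1+1$ in place of $C_1$, and put
\[
q(a,b)=\ell^{-d}\,|S^+(a,b)|\,.
\]
None of these objects depends on the pattern.
The set $S^+(a,b)$ contains the $\rho$-neighborhood of $S(a,b)$, and so
\begin{equation}\label{e:qlower}
q(a,b)\geq(k+1)^{-d^2}\qquad\text{whenever }a\to b\,.
\end{equation}

Given a pattern, call a cell \emph{interior} if it is at distance at least $(C_0+2)\ell$ from the boundary of every box.
Call a pair of cells \emph{clean} if both are interior and their boxes have different colors.
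The proof rests on four lemmas.

\begin{lemma}[One round]\label{l:round}
Consider any co-adapted coupling, and suppose the particles begin a round in cells $a,\tilde a$.
Given the past, the probability that the round is quiet and that they end it in cells $b,\tilde b$ is at most $\gamma\,q(a,b)\,q(\tilde a,\tilde b)$.
Here $\gamma=C$ if $(a,\tilde a)$ is clean, and $\gamma=(k+1)^{2d^2}$ otherwise.

Similarly, the probability that the round is quiet and that $X$ ends it in $b$ is at most $\gamma\,q(a,b)$, where now $\gamma=C$ if $a$ is interior, and $\gamma=(k+1)^{2d^2}$ otherwise.
\end{lemma}

\begin{lemma}[Spreading]\label{l:spread}
For every cell $b$ we have $\sum_aq(a,b)\leq C$.
Moreover, there is an integer $1\leq m\leq CL^{2/3}$ such that the matrix power $q^m$ satisfies $q^m(a,b)\leq C^m\ell^d$ for all $a,b$.
\end{lemma}

\begin{lemma}[Choice of patterns]\label{l:patterns}
There are patterns $\Pi_0,\dots,\Pi_{m-1}$ and a number $J\leq CL^{1/3}$ with the following properties.
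Let $n\leq m$, and let $(a_j)_{j<n}$ and $(\tilde a_j)_{j<n}$ be paths.
Then $a_j$ is interior for $\Pi_j$ for all but at most $J$ indices $j$.
If $|a_j-\tilde a_j|>M\ell$ for every $j<n$, then $(a_j,\tilde a_j)$ is clean for $\Pi_j$ for all but at most $J$ indices $j$.
\end{lemma}

\begin{lemma}[Dissipation]\label{l:gap}
Let $\Lambda\in[M,M^C]$ be an integer and put $\ep=\Lambda^{-3}$.
Let $P$ be a Markov operator that preserves Lebesgue measure and has a transition density bounded by $\Lambda$.
There are $\ep^{-2}$-Lipschitz functions $g_1,\dots,g_d\colon\T^1\to[0,1]$ with the following property.
If $G$ is the transition operator of $X$ when the shears $u=\ep^2g_i(x_{i+1})\,e_i$ are run in turn, each for time $\ep^{-2}$, then $PGP$ has norm at most $1/2$ on mean zero functions in $L^2$.
\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
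A \emph{block} consists of the $m$ rounds with patterns $\Pi_0,\dots,\Pi_{m-1}$.

\step{Step 1: Estimates for one block.}
Suppose the particles begin a block in cells $a,\tilde a$.
For $n\leq m$, let $\mathcal S_n$ be the event that each of the first $n$ rounds is quiet and begins with the two cells more than $M\ell$ apart.
Multiply the bounds of Lemma~\ref{l:round} along pairs of paths and sum.
By Lemma~\ref{l:patterns}, the product of the factors $\gamma$ is at most $C^m(k+1)^{2d^2J}\leq M^C$.
So, given the past,
\begin{equation}\label{e:block}
\P\bigl(\mathcal S_n,\text{ and the cells after $n$ rounds are }b,\tilde b\bigr)\leq M^Cq^n(a,b)\,q^n(\tilde a,\tilde b)\,.
\end{equation}
In the same way, and by Lemma~\ref{l:spread}, a single particle ends the block in a given cell $b$ with probability at most
\begin{equation}\label{e:single}
M^Cq^m(a,b)+me^{-M}\leq M^C\ell^d\,.
\end{equation}

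\step{Step 2: The flow and its mixing time.}
Let $P$ be the transition operator for a block followed by a pause of length $1$, during which $u=0$.
Since $\ell\geq\sqrt\kappa$, the maxima of the heat kernel over the cells sum to at most $C\kappa^{-d/2}$.
By~\eqref{e:single}, the density of $P$ is at most $M^C\ell^d\kappa^{-d/2}\leq M^C$.
Thus Lemma~\ref{l:gap} applies.

Call the pause, followed by the shears of Lemma~\ref{l:gap}, the \emph{closing stage}.
Our flow repeats a block and a closing stage periodically.
Its period $\Theta$ is at most $M^C$, and $\|\nabla u\|_{L^\infty}\leq C$.
Any time interval of length $3\Theta$ contains two full periods.
Solution operators of~\eqref{e:pde} are contractions on $L^2$, and are the adjoints of the transition operators.
Hence $\tdis\leq3\Theta$, and~\eqref{e:IZ} gives $\tmix\leq C\Theta L\leq M^C$.

\step{Step 3: The joint law at all checkpoints.}
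By a \emph{stage} we mean a round or a closing stage, and by a \emph{checkpoint} the beginning of a stage.
Call a closing stage quiet if both noises oscillate by at most $M\sqrt\kappa/\ep$ during it.
This again fails with probability at most $e^{-M}$.
In a quiet closing stage each particle stays within $M^C\ell$ of its noiseless trajectory, and the noiseless flow maps have $M^C$-Lipschitz inverses.
Together with the displacement bounds for rounds, this has two consequences.
\begin{enumerate}
\item[(a)] In a quiet closing stage, each cell can be reached from at most $M^C$ cells.
\item[(b)] There is $r\in[M\ell,M^C\ell]$ such that particles that meet during a quiet stage began it in cells at most $r$ apart.
\end{enumerate}

Choose $X_0$ and $\tilde X_0$ independently and uniformly among the cell centers, and use an arbitrary co-adapted coupling for each starting pair.
For a checkpoint $s$, let $\mathcal A_s$ be the event that every earlier stage was quiet and began with the two cells more than $r$ apart.
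We claim that
\begin{equation}\label{e:joint}
\P(\mathcal A_s,\ X_s\in b,\ \tilde X_s\in\tilde b)\leq M^C\ell^{2d}
\end{equation}
for all checkpoints $s$ and all cells $b,\tilde b$.

If $s$ is the end of a block, this follows from~\eqref{e:block} with $n=m$ and Lemma~\ref{l:spread}.
No information about the law at the start of the block is used here, so the constants do not accumulate over periods.
If $s$ is the start of a block, then either $s=0$, or the claim follows from the previous case and~(a).
If $s$ is inside a block, we combine the bound at the start of the block with~\eqref{e:block} and $\sum_aq^n(a,b)\leq C^m\leq M^C$.

\step{Step 4: The coupling time.}
At most $M^C\ell^{-d}$ pairs of cells are within distance $r$ of each other, and there are at most $1+t$ checkpoints in $[0,t]$.
Suppose that $\tau\leq t$ and that every stage beginning in $[0,t]$ is quiet.
By~(b) there is a first checkpoint $s\leq t$ at which the cells are at most $r$ apart, and $\mathcal A_s$ holds for this $s$.
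So~\eqref{e:joint} yields
\[
\P(\tau\leq t)\leq(1+t)\bigl(M^C\ell^d+e^{-M}\bigr)\leq(1+t)\,M^C\kappa^{d/2}\,.
\]
Therefore $\E\tau\geq M^{-C}\kappa^{-d/2}$.
The coupling for each of the finitely many starting pairs was arbitrary, so $\tcpl$ obeys the same lower bound.
Finally, slowing down time by a constant factor normalizes $\|\nabla u\|_{L^\infty}\leq1$, and changes $\kappa$, $\tmix$ and $\tcpl$ only by that factor.
\end{proof}

\subsection{Independent kicks (Lemma~\ref{l:round})}

Let $\beta$ be a standard one dimensional Brownian motion.
We first observe that
\begin{equation}\label{e:kick}
\int_0^1\sin(\theta+\beta_t)\,dt\quad\text{has a density bounded uniformly in }\theta\in\R\,.
\end{equation}
To see this, consider the diffusion on $(\R/2\pi\Z)\times(\R/4\Z)$ with generator $\frac12\partial_\theta^2+\sin\theta\,\partial_z$.
The field $\partial_\theta$ and its brackets $\cos\theta\,\partial_z$ and $-\sin\theta\,\partial_z$ with the drift span the tangent space everywhere.
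By H\"ormander's theorem~\cite{Ho}, the transition density at time one is smooth in both variables, and it is bounded by compactness.
The integral in~\eqref{e:kick} takes values in $[-1,1]$, so~\eqref{e:kick} follows.

\begin{proof}[Proof of Lemma~\ref{l:round}]
The bounds with $\gamma=(k+1)^{2d^2}$ follow from~\eqref{e:qlower}.
Suppose then that $(a,\tilde a)$ is clean, and let the round begin at time $0$.
Let $Q$ be the box containing $a$, and let $[s_i,s_i+T]$ be the slot for its color and the index $i$.
Define
\[
D_i=w\int_{s_i}^{s_i+T}\sin\Bigl(\frac{X^{i+1}_{s_i}+\sqrt\kappa\,(B^{i+1}_t-B^{i+1}_{s_i})}w\Bigr)\,dt\,.
\]
Here $X^{i+1}_{s_i}$ is read in the coordinates of $Q$, and is replaced by $0$ if $X_{s_i}\notin Q$.
Define $\tilde D_i$ in the same way for the second particle.

Since the coupling is co-adapted, the increments of $B$ after $s_i$ are independent of the joint past at time $s_i$.
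Recall that $w^2=\kappa T$.
By Brownian scaling and~\eqref{e:kick}, the conditional density of $D_i$ given that past is at most $C/(wT)\leq C/\ell$.
The same is true of $\tilde D_i$.
The two colors differ, so the $2d$ slots involved do not overlap.
Conditioning in chronological order, we find that $(D,\tilde D)\in[-\ell,\ell]^{2d}$ has density at most $C\ell^{-2d}$, given the past at time $0$.

In a quiet round $X$ remains in the region where $\chi_Q=1$ throughout scrambling.
Its total drift during scrambling is then exactly $D$, so it finishes within $\rho$ of $X_0+D$.
If it ends the round in $b$, it follows that $X_0+D\in S^+(a,b)$.
Likewise $\tilde X_0+\tilde D\in S^+(\tilde a,\tilde b)$.
The probability of both is at most
\[
C\ell^{-2d}\,|S^+(a,b)|\,|S^+(\tilde a,\tilde b)|=C\,q(a,b)\,q(\tilde a,\tilde b)\,.
\]
The bound for one particle in an interior cell follows by considering $D$ alone.
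\end{proof}

\subsection{Spreading and patterns (Lemmas~\ref{l:spread} and~\ref{l:patterns})}

We reduce Lemma~\ref{l:spread} to products of toral automorphisms, and then work in Fourier space as in~\cite{FW}.

\begin{proof}[Proof of Lemma~\ref{l:spread}]
Each point is within $(C_1+1)\ell$ of at most $C$ cells, and $F$ preserves volume.
This gives $\sum_aq(a,b)\leq C$.

Let $\nu=\lfloor1/(4(C_1+1)\ell)\rfloor$, and let $\Phi$ be the product of $d$ Fej\'er kernels of order $\nu$.
Then $\Phi$ is a probability density, $\hat\Phi(\xi)=0$ for $|\xi|>\nu$, and $\Phi(z)\geq c\ell^{-d}$ for $|z|\leq2(C_1+1)\ell$.
Write $q^m(a,b)$ as a sum over cells $a=a_0,a_1,\dots,a_m=b$ of integrals over points $y_n\in S^+(a_n,a_{n+1})$.
Given these points, there are at most $C$ choices for each $a_n$, and there are none unless $|y_n-F(y_{n-1})|\leq2(C_1+1)\ell$.
Hence, with $y_m=b$,
\begin{equation}\label{e:qm}
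q^m(a,b)\leq C^m\ell^d\int\Phi(y_0-a)\prod_{n=1}^m\Phi\bigl(y_n-F(y_{n-1})\bigr)\,dy_0\cdots dy_{m-1}\,.
\end{equation}

We have $kh(z)=\pm kz$ modulo $1$.
So at each point, $F$ agrees with one of the $2^d$ matrices in $SL_d(\Z)$ obtained by composing the substitutions $x_i\mapsto x_i\pm kx_{i-1}$ for $i=1,\dots,d$.
The integral in~\eqref{e:qm} is thus at most a sum of $2^{dm}$ integrals, in each of which the $n$-th copy of $F$ is replaced by such a matrix $A_n$.
We show that all of these integrals equal $1$ for a suitable $m$.

As a function of $y_m$, each integral is a probability density.
Its Fourier coefficient at $\xi$ has modulus
\[
\bigl|\hat\Phi(\xi)\,\hat\Phi(A_m^{\mathsf T}\xi)\cdots\hat\Phi(A_1^{\mathsf T}\cdots A_m^{\mathsf T}\xi)\bigr|\,.
\]
It therefore suffices to prove that $|A_1^{\mathsf T}\cdots A_m^{\mathsf T}\xi|>\nu$ whenever $\xi\in\Z^d$ and $0<|\xi|\leq\nu$.

The transposed substitutions update the coordinates of $\xi$ cyclically, each time adding $\pm k$ times the coordinate updated last.
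Listing the values in order gives an integer sequence with
\[
(\eta_{1-d},\dots,\eta_0)=(\xi_{d-1},\dots,\xi_1,\xi_d)\,,\qquad\eta_j=\eta_{j-d}\pm k\,\eta_{j-1}\,.
\]
Let $N_j=\max(|\eta_{j-d+1}|,\dots,|\eta_j|)$.
Then $N_0\leq\nu$, and $N_j\geq1$ for all $j$ because the substitutions are invertible.
We must show $N_{dm}>\nu$.

Call $j$ \emph{large} if $|\eta_j|\geq N_j/\sqrt k$.
If $j$ is large, then $|\eta_{j+1}|\geq(\sqrt k-1)N_j$.
In that case $j+1$ is large too, and $N_{j+1}\geq(\sqrt k-1)N_j$.
If $j\geq1$ is not large, then $N_j\leq N_{j-1}$.
Consequently, if none of $j+1,\dots,j+d$ is large, then $N_{j+d}\leq N_j/\sqrt k$.
Since $N_j\geq1$, a large index occurs within $d(1+2\ln\nu/\ln k)$ steps.
From then on $N_j$ grows by a factor of at least $\sqrt k-1$ per step.
As $\ln\nu/\ln k\leq L^{2/3}$, the choice $m=\lceil CL^{2/3}\rceil$ works.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:patterns}]
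Choose the $m$ patterns independently, each with a uniform translation and independent uniform colors.
A fixed cell fails to be interior with probability at most $C/M$.
Two cells more than $M\ell$ apart have their centers in different boxes, so they fail to be clean with probability at most $C/M$.
A fixed path, or pair of paths, therefore violates the conclusion with probability at most
\[
2^m(C/M)^J\leq\exp\bigl(m-\tfrac12JL^{2/3}\bigr)\,.
\]
By the Lipschitz bound on $F$, each cell has at most $Ck^{d^2}$ successors.
So the number of paths and pairs of paths to consider is at most $2m\,\ell^{-2d}(Ck^{d^2})^{2m}\leq e^{CL}$.
If $J=\lceil C'L^{1/3}\rceil$ with $C'=C'(d)$ large, the probability of any violation is less than $1$.
\end{proof}

\subsection{The closing shears (Lemma~\ref{l:gap})}

We choose the shears at random and estimate a Hilbert--Schmidt norm through the two point motion, in the spirit of~\cite{DKK}.

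\begin{proof}[Proof of Lemma~\ref{l:gap}]
Let $\zeta$ be the trapezoidal function that vanishes outside $[0,1]$ and equals $1$ on $[\ep,1-\ep]$.
Set
\[
g_i(z)=\sum_{j=0}^{1/\ep-1}\omega_{ij}\,\zeta(z/\ep-j)\,,\qquad0\leq z<1\,,
\]
where the $\omega_{ij}$ are independent and uniform on $[0,1]$.
Let $p$ be the density of $P$, and define
\[
K_1(x,x')=\int p(z,x)\,p(z,x')\,dz\,,\qquad K_2(y,y')=\int p(y,z)\,p(y',z)\,dz\,.
\]
Both functions take values in $[0,\Lambda]$ and have integral $1$.
Run two particles through the shears, with independent noises and from independent uniform points $X,X'$.
Let $Y,Y'$ be their final positions.
Expanding the square of the kernel of $PGP$ and averaging over $\omega$ gives
\begin{equation}\label{e:HS}
\E\|PGP\|_{\mathrm{HS}}^2=\E\bigl[K_1(X,X')\,K_2(Y,Y')\bigr]\,.
\end{equation}

When the $i$-th shear begins, the two positions are still independent and uniform.
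Let $j$ and $j'$ index the intervals $[j\ep,(j+1)\ep)$ that contain their $(i+1)$-th coordinates.
Outside an event of probability $C\ep+C\kappa\ep^{-6}\leq C\ep$, we have $j\neq j'$, both coordinates are at least $2\ep^2$ from the ends of their intervals, and the noise moves them by less than $\ep^2$ during the shear.
The shear then adds exactly $\omega_{ij}$ and $\omega_{ij'}$ to the $i$-th coordinates.

Put $U_i=\omega_{ij}$.
Put $U_i'=\omega_{ij'}$ if $j\neq j'$, and otherwise let $U_i'$ be a new independent uniform variable.
The indices $j,j'$ are determined by the starting points, the noises and the earlier shears.
So $U$ and $U'$ are independent, uniform on $\T^d$, and independent of the starting points and the noises.
Outside an event of probability $C\ep$, the point $Y$ is $X+U$ plus its noise increment, and similarly for $Y'$.
Hence the law of $(X,X',Y,Y')$ is within $C\ep$ of the uniform law in total variation.

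It follows that~\eqref{e:HS} is at most $1+C\ep\Lambda^2\leq5/4$.
Fix $\omega$ with $\|PGP\|_{\mathrm{HS}}^2\leq5/4$.
The operator $PGP$ fixes constants and preserves mean zero functions.
Its Hilbert--Schmidt norm on the latter, and so also its operator norm there, is at most $1/2$.
\end{proof}

\end{document}
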